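\documentclass[onecolumn,amsmath,amssymb,prl]{revtex4}
\usepackage{bm}
\newcommand{\rd}{{\rm d}}
\newcommand{\cE}{{\cal E}}
\begin{document}
\title{The Kramers Prefactor for Coagulation by Random Velocity Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inertial particles in a planar white-noise flow coagulate when their maximal Lyapunov exponent is negative. The perturbation series of this exponent in the inertia $\epsilon$ can be resummed with Airy functions, but the phase line is set by a term beyond all orders. We determine this term. The Airy expression is proved to be a strict lower bound for all $\epsilon$ and for every ratio $\Gamma$ of transverse to longitudinal forcing. As $\epsilon\to0$ the difference is $\chi(\Gamma)\,\epsilon\exp[-1/(6\epsilon^2)]$, with $\chi$ given in closed form. The phase line is a single arc, on which $1-\Gamma\sim[2/\cosh(\pi\sqrt7/2)]^{1/2}\epsilon^{-1}\exp[-1/(6\epsilon^2)]$.
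\end{abstract}
\maketitle

A random flow can drive suspended particles onto a common trajectory. Deutsch \cite{Deu85} found this effect in one dimension, where the model is exactly solvable \cite{Wil03}. Mehlig and Wilkinson \cite{Meh04} reduced the planar problem to two Langevin equations, which depend on an inertia parameter $\epsilon$ and on a measure $\Gamma$ of the solenoidal content of the flow. Their perturbation series for the Lyapunov exponent $\lambda_1$ vanishes at $\Gamma=1$, and they argued that the phase line is governed by a Kramers term proportional to $\exp[-1/(6\epsilon^2)]$. They left its prefactor open. Their simulations suggested a prefactor independent of $\epsilon$, and they fitted the phase line by $1-\Gamma=\exp[-1/(6\epsilon^2)]$. They also conjectured that an Airy-function resummation of the series is exact at $\Gamma=2$.

The Airy expression had been proposed by Piterbarg \cite{Pit02}. It was later pointed out that his derivation uses a divergent generating function \cite{Meh05}. Horvai \cite{Hor05} found numerical discrepancies, and obtained Airy formulae for noise with a single component. Gaw\c{e}dzki, Herzog and Wehr \cite{Gaw11} proved that the model is ergodic, and Ref.~\cite{Gus16} reviews the subject. To our knowledge, neither the sign nor the asymptotic size of the non-analytic term has been established.

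This letter gives both, with proofs. We first derive an exact identity which writes the difference between $\lambda_1$ and the Airy expression as an overlap of two probability distributions. The difference is therefore positive, and the conjecture for $\Gamma=2$ fails at every $\epsilon$. For small $\epsilon$ the overlap comes from the unstable fixed point of the Kramers problem, where we calculate the stationary density. The prefactor turns out to be proportional to $\epsilon$. These results then yield the phase diagram.

A heavy particle in a planar flow $\bm u$ obeys $\ddot{\bm r}=-\gamma(\dot{\bm r}-\bm u)$. The flow is taken to be homogeneous, isotropic, Gaussian and white in time. Regard the separation $\delta r$ of two nearby particles as a complex number, and put $z=x+{\rm i}y=\delta\dot r/(\gamma\,\delta r)$. With time in units of $1/\gamma$, the Langevin equations of Ref.~\cite{Meh04} read
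\begin{equation}
\label{sde}
\rd z=V\,\rd t+\sqrt a\,\rd w_1+{\rm i}\sqrt b\,\rd w_2,\qquad V=-z-z^2,\qquad
\langle\rd w_i\rd w_j\rangle=2\delta_{ij}\,\rd t .
\end{equation}
Here $a=\epsilon^2$ and $b=\Gamma\epsilon^2$ are the time integrals of the autocorrelations of $\partial_1u_1$ and $\partial_1u_2$, divided by $2\gamma$. The variables of Ref.~\cite{Meh04} are $x_1=x/\sqrt a$ and $x_2=y/\sqrt b$. Physical flows range from $\Gamma=1/3$ (potential) to $\Gamma=3$ (solenoidal), but we allow any $\Gamma>0$. We write $\lambda(a,b)=\lambda_1/\gamma$. The particles coagulate when $\lambda<0$.

Let $A=a-b=(1-\Gamma)\epsilon^2$ and $\zeta=|A|^{-2/3}/4$. The Airy expression is
\begin{equation}
\label{airy}
\ell(A)=-\frac12+A^{1/3}\,\frac{{\rm Ai}\,{\rm Ai}'+{\rm Bi}\,{\rm Bi}'}{{\rm Ai}^2+{\rm Bi}^2}(\zeta)\quad(A>0),\qquad
\ell(A)=-\frac12-|A|^{1/3}\,\frac{{\rm Ai}'(\zeta)}{{\rm Ai}(\zeta)}\quad(A<0),
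\end{equation}
with $\ell(0)=0$. Its expansion $-A-5A^2-60A^3-\ldots$ is the perturbation series of Ref.~\cite{Meh04}. We shall prove that
\begin{equation}
\label{lower}
\lambda>\ell(A)\qquad\mbox{for all }\epsilon>0,\ \Gamma>0 .
\end{equation}
Our main result is that, as $\epsilon\to0$, uniformly for $\Gamma$ in compact subsets of $(0,\infty)$,
\begin{equation}
\label{main}
\lambda=\ell(A)+[\chi(\Gamma)+o(1)]\,\epsilon\,{\rm e}^{-1/(6\epsilon^2)},\qquad
\chi(\Gamma)=\left[\frac{2(2\Gamma-1)}{\cos\big(\frac\pi2\sqrt{9-16\Gamma}\,\big)}\right]^{1/2}.
\end{equation}
The function $\chi$ is positive and continuous, with $\chi(1/2)=\pi^{-1/2}$. We shall also show that $\ell$ has exactly one positive zero $A_c$, and that the coagulating phase is exactly the region
\begin{equation}
\label{phase}
0<A<A_c,\qquad b<b_*(A),
\end{equation}
where $b_*$ is positive, continuous, and tends to zero at both ends of the interval. The phase line $b=b_*(A)$ joins $(\epsilon,\Gamma)=(0,1)$ to the one-dimensional transition at $(\sqrt{A_c},0)$. Along it,
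\begin{equation}
\label{line}
1-\Gamma=[1+o(1)]\left[\frac{2}{\cosh(\pi\sqrt7/2)}\right]^{1/2}\frac{{\rm e}^{-1/(6\epsilon^2)}}{\epsilon}\qquad(\epsilon\to0).
\end{equation}

We begin with some known facts. Equation (\ref{sde}) governs $z=\dot X/X$ for the linear equation $\ddot X+\dot X=(\sqrt a\,\dot w_1+{\rm i}\sqrt b\,\dot w_2)X$. It thus defines a diffusion on the Riemann sphere, with generator $L=V\cdot\nabla+a\partial_x^2+b\partial_y^2$. For $a,b>0$ the stationary law is unique and has a smooth density on the sphere. This is shown in Ref.~\cite{Gaw11} for physical flows, and it holds for all $a,b>0$ for the following reason. The generator is elliptic in the plane, and at $z=\infty$ the drift and its double bracket with $\partial_y$ span the tangent space. H\"ormander's theorem gives smoothness. The strong maximum principle gives positivity in the plane, and hence uniqueness. In particular, the planar density obeys
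\begin{equation}
\label{tail}
P=O(|z|^{-4}),\qquad \nabla P=O(|z|^{-5})
\end{equation}
for fixed $a,b$. The Furstenberg--Khasminskii formula \cite{Arn98} states that
\begin{equation}
\label{fk}
\lambda=\langle x+LK\rangle
\end{equation}
for $K=\frac12\log(1+|z|^2)$. By stationarity, any smooth function on the sphere may be added to $K$. The integrand is continuous on the sphere and in the parameters, so uniqueness implies that $\lambda$ is continuous for $a,b>0$.

If $\min(a,b)$ is subtracted from both diffusion constants, at most one noise component remains. The resulting process has a stationary law $\mu_A$ for which the right-hand side of (\ref{fk}) is $\ell(A)$. For $A=0$ this law is the point mass at the origin. For $A>0$ it is the one-dimensional solution \cite{Hal65,Wil03}, which lies on the real axis and has density
\begin{equation}
\label{q}
q_A(x)=\frac1{Z_A}\int_{-\infty}^x\rd t\ {\rm e}^{[\Phi(t)-\Phi(x)]/A},\qquad
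\Phi(x)=\frac{x^2}2+\frac{x^3}3 .
\end{equation}
Laplace's method gives $Z_A\sim2\pi A\,{\rm e}^{1/(6A)}$ as $A\to0$.

For $A<0$ (see also \cite{Hor05}) the noise acts on $y$ alone, and the half-plane $x\ge0$ is invariant. There the generator satisfies $Lx^k\le y^{2k}-x^k$ and $L{\rm e}^{\beta y^2/|A|}\le[2\beta-2\beta(1-2\beta)y^2/|A|]\,{\rm e}^{\beta y^2/|A|}$. These inequalities give a stationary law in the half-plane with
\begin{equation}
\label{moments}
\langle{\rm e}^{\beta y^2/|A|}\rangle\le C_\beta\quad(0<\beta<\tfrac12),\qquad
\langle x^k\rangle\le C_k|A|^k\quad(k=1,2,\ldots).
\end{equation}
Stationarity implies that $\Lambda(t)=\langle{\rm e}^{-t(z+1/2)}\rangle$ obeys $\Lambda''=(\frac14+|A|t)\Lambda$ for $t>0$. Being bounded, $\Lambda$ is proportional to ${\rm Ai}(\zeta+|A|^{1/3}t)$. Thus $\ell(A)=\langle x\rangle\ge0$.

Now we derive the exact identity. It pairs a forward with a backward Riccati variable, a device familiar from localisation theory \cite{Hal65}. Let $0<c\le\min(a,b)$. Let $z$ have density $P$, and let $\tilde z$ be independent of $z$ and stationary for $\tilde L=L-c\nabla^2$, with exponent $\tilde\lambda=\lambda(a-c,b-c)$. When $c=\min(a,b)$ we take the law $\mu_A$, and $\tilde\lambda=\ell(A)$. Let $\delta_d$ be a smooth radial probability density supported in a disc of radius $d$. Its logarithmic potential $K_d=\delta_d*\log|\cdot|$ equals $\log|\cdot|$ outside the disc. Define
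\[
S=1+z+\tilde z,\qquad F=x+L_zK_d(S),\qquad \tilde F=\tilde x+\tilde L_{\tilde z}K_d(S).
\]
By (\ref{fk}), the average of $F$ over $z$ is $\lambda$ for each $\tilde z$, and the average of $\tilde F$ over $\tilde z$ is $\tilde\lambda$ for each $z$. Since $V(z)-V(\tilde z)=-(z-\tilde z)S$, we have
\begin{equation}
\label{diff}
F-\tilde F=(x-\tilde x)[1-m(S)]+2\pi c\,\delta_d(S),
\end{equation}
where $m(S)$ is the mass of $\delta_d$ within radius $|S|$.

The order of the two averages is immaterial. Indeed $|F|\le C_d[1+|z|+|z|^2/(1+|S|)]$, whose $z$-average is bounded uniformly in $\tilde z$ by (\ref{tail}) and H\"older's inequality. Also $|F-\tilde F|\le C_d(1+|z|)$. The first term on the right of (\ref{diff}) vanishes for $|S|>d$ and is at most $2|z|+1+d$ in modulus, so its average is $O(d^2)$. Letting $d\to0$, we obtain
\begin{equation}
\label{overlap}
\lambda-\tilde\lambda=2\pi c\,\big\langle P(-1-\tilde z)\big\rangle>0 .
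\end{equation}
Adding isotropic noise therefore strictly increases the Lyapunov exponent. The choice $c=\min(a,b)$ proves (\ref{lower}). At $\Gamma=1$ it gives $\lambda=2\pi\epsilon^2P(-1)$: the exponent measures the density at the unstable fixed point $z=-1$.

To prove (\ref{main}) we need $P$ near this point. It suffices to let $\epsilon\to0$ along a sequence on which $\Gamma$ converges in $(0,\infty)$. From here on, constants $C$ are independent of $\epsilon$ and locally uniform in $\Gamma$. Write
\[
\cE={\rm e}^{-1/(6\epsilon^2)},\qquad \xi=1+x,\qquad \eta=y/\epsilon,\qquad v=\xi(1-\xi),\qquad
W(\xi,\eta)=\sqrt{2\pi}\,\epsilon^2\,{\rm e}^{\Phi(x)/\epsilon^2}P(z),
\]
and note that $\Phi(x)+\Phi(-1-x)=1/6$. The stationary Fokker--Planck equation becomes
\begin{equation}
\label{W}
(\epsilon^2\partial_\xi+v)(W_\xi-\eta^2W)+\partial_\eta(\Gamma W_\eta-v'\eta W)=0 .
\end{equation}
Let $\varphi$ be the standard normal density, and let $p(s)=\int_{-\infty}^s(s-t)\varphi(t)\,\rd t$. We shall show that
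\begin{equation}
\label{local}
\epsilon^{-1}W(\epsilon s,\eta)\to\chi\,p(s)\qquad\mbox{locally uniformly in }(s,\eta).
\end{equation}
The argument has three parts: a priori bounds, a conservation law which carries the normalisation from $z=0$ towards $z=-1$, and an analysis of the boundary layer at $z=-1$.

For the a priori bounds, put $R=\int W\rd\eta$ and $M=\int\eta^2W\rd\eta$. The probability flux through a vertical line is independent of $x$, and by (\ref{tail}) it tends to zero as $x\to\infty$. It therefore vanishes, which means that $R'=M\ge0$. The marginal density of $x$ is $R\,{\rm e}^{-\Phi/\epsilon^2}/(\sqrt{2\pi}\epsilon)$, and its integral over $x>0$ is at most one. As $R$ increases, $R(1)\le2+o(1)$. Hence, for small $\epsilon$,
\begin{equation}
\label{R}
R(\xi)\le3\quad(\xi\le1),\qquad \int_{-\infty}^1M\,\rd\xi\le3 .
\end{equation}

Next we show that $z/\epsilon$ converges in law to a centred Gaussian with variances $1$ and $\Gamma$. The function $U=|z|^2/(|z|^2+|1+z|^2)$ is smooth on the sphere and obeys $V\cdot\nabla U=-2U(1-U)$. So $\langle LU\rangle=0$ gives $\langle U(1-U)\rangle\le C\epsilon^2$. The disc $|1+z|<1/4$ has exponentially small probability by (\ref{R}), and outside it $U(1-U)\ge C^{-1}\min(|z|^2,1)$. Thus $z/\epsilon$ is tight. Every limit law is stationary for the linearised (Ornstein--Uhlenbeck) process, which identifies it.

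Pointwise bounds follow from Harnack's inequality \cite{Gil01}. Let $h=\epsilon^2/(\epsilon+|V(z)|)$. On the disc of radius $2h$ about $z$, both $h|V|/\epsilon^2$ and $h^2|\nabla\cdot V|/\epsilon^2$ are bounded, because $|\rd V/\rd z|^2=|1-4V|$. After rescaling lengths by $h$, the Fokker--Planck equation thus has uniformly bounded coefficients, and
\begin{equation}
\label{harnack}
P(x,y)\le\frac Ch\int_{y-h}^{y+h}P(x,y')\,\rd y' .
\end{equation}
By (\ref{R}) there is a line $\xi=\xi_0\in[0,\epsilon]$ on which $M\le3/\epsilon$. On this line $1/h\le C\epsilon^{-2}(1+y'^2)$ throughout the range of integration, so $P\le C\epsilon^{-3}(R+\epsilon^2M)\cE\le C\epsilon^{-3}\cE$. To the left of the line, the zeroth-order coefficient $-\nabla\cdot V=2(1+2x)$ of the Fokker--Planck equation is negative, and $P$ vanishes at infinity. The maximum principle gives
\begin{equation}
\label{left}
P\le C\epsilon^{-3}\cE\qquad(x\le-1).
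\end{equation}

We turn to the conservation law. It uses a Gaussian profile about the escape path, as in the WKB theory of Kramers prefactors \cite{Mai97,Bou16}. Here the profile serves only as a test function, so that no ansatz is made for $P$. Let
\begin{equation}
\label{Y}
Y(\xi)=\xi^2\,{}_2F_1(\tfrac12+\nu,\tfrac12-\nu;3;\xi),\qquad \nu^2=\tfrac94-4\Gamma .
\end{equation}
This solves $vY''-v'Y'=4\Gamma Y$, that is, $(Y'/v)'=4\Gamma Y/v^2$. It follows that $Y$ and $Y'$ are positive on $(0,1)$. Gauss's summation formula and the reflection formula give
\begin{equation}
\label{Y1}
Y(1)=\frac{2\cos\pi\nu}{\pi(\frac94-\nu^2)(\frac14-\nu^2)}=\frac{1}{2\pi\Gamma\chi^2}.
\end{equation}
Near $\xi=1$, $Y$ is an analytic function plus $(1-\xi)^2\log(1-\xi)$ times an analytic function \cite{DLMF}, and the differential equation gives $Y'(1)=4\Gamma Y(1)>0$. For $0<\xi<1$ define
\begin{equation}
\label{f}
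f(\xi,\eta)=\left[\frac{Y(1)}{Y(\xi)}\right]^{1/2}{\rm e}^{-n\eta^2/2},\qquad n=\frac{vY'}{2\Gamma Y}.
\end{equation}
Then $vn'=2v+2v'n-2\Gamma n^2$, and substitution shows that $v(f_\xi+\eta^2f)=\Gamma f_{\eta\eta}+v'\eta f_\eta$. Multiplying (\ref{W}) by $f$ and integrating over $\eta$, we find that $I=\int Wf\,\rd\eta$ satisfies
\begin{equation}
\label{I}
vI'=\epsilon^2(B_1'-B_2-I''),\qquad
B_1=\int W(2f_\xi+\eta^2f)\,\rd\eta,\qquad B_2=\int W(f_{\xi\xi}+\eta^2f_\xi)\,\rd\eta .
\end{equation}

Fix a small $\kappa>0$. On $[\kappa,1)$ the functions $Y'/Y$ and $n'$ are bounded, and their derivatives diverge at most logarithmically. Also $n\ge(1-\xi)/C_\kappa$, so that $\eta^4f\le C_\kappa\eta^2/(1-\xi)$. Hence $I\le C_\kappa$ and $|B_1|+(1-\xi)|B_2|\le C_\kappa(R+M)$. Take a smooth non-decreasing function $\theta$ which is $0$ below $1$ and $1$ above $2$. For $T\ge1$ put $\omega(\xi)=\theta(\xi/\kappa)\,\theta[(1-\xi)/(T\epsilon)]$. The $k$th derivative of $\omega/v$ is at most $C_\kappa(1-\xi)^{-1-k}$ for $k\le2$, and it vanishes for $1-\xi<T\epsilon$. Equations (\ref{I}) and (\ref{R}) now give
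\[
\left|\int I\omega'\,\rd\xi\right|
=\epsilon^2\left|\int\big[I(\omega/v)''+B_1(\omega/v)'+B_2\,\omega/v\big]\rd\xi\right|\le\frac{C_\kappa}{T^2}.
\]
The part of $\int I\omega'\rd\xi$ near $\xi=1$ equals $-\sqrt{2\pi}\,T^{-1}\langle{\rm e}^{\Phi/\epsilon^2}f\,\theta'(-x/T\epsilon)\rangle$. It tends to $-1$, because $f\to1$ boundedly there and $z/\epsilon$ becomes Gaussian. Letting $\epsilon\to0$ and then $T\to\infty$, we conclude that
\begin{equation}
\label{cons}
\frac1\kappa\int I(\xi)\,\theta'(\xi/\kappa)\,\rd\xi\to1\qquad\mbox{for each fixed }\kappa .
\end{equation}

For the boundary layer we use Hermite moments. Let $\psi_0(\eta)$ be the centred normal density of variance $\Gamma$, and let $\psi_j=\psi_0\,{\rm He}_j(\eta/\sqrt\Gamma)$, so that $\Gamma\psi_j''+\eta\psi_j'=-(1+j)\psi_j$. By (\ref{W}), the moments $I_j=\int W\psi_j\,\rd\eta$ obey
\begin{equation}
\label{Ij}
D_jI_j=G_j'+H_j,\qquad D_j=\epsilon^2\partial_\xi^2+\xi\partial_\xi-(1+j),
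\end{equation}
\[
G_j=\int W(\epsilon^2\eta^2+\xi^2)\psi_j\,\rd\eta,\qquad
H_j=\int W\big[v\eta^2\psi_j+2\xi(\eta\psi_j'-\psi_j)\big]\rd\eta .
\]
We work on $|\xi|\le1/2$ and set $\rho=(\epsilon^2+\xi^2)^{1/2}$. The functions $\eta^2\psi_j$ and $\eta\psi_j'$ are linear combinations of $\psi_0,\ldots,\psi_{j+2}$. Therefore
\begin{equation}
\label{GH}
\rho^{-1}|G_j|+|H_j|\le C_j\,\rho\max_{i\le j+2}|I_i| .
\end{equation}

Suppose that the right-hand side of (\ref{GH}) is $O(\rho^\sigma)$, with $0<\sigma<2$. The function
\[
Q_j(\xi)=\epsilon^{-2}\int_0^\xi{\rm e}^{(t^2-\xi^2)/(2\epsilon^2)}G_j(t)\,\rd t
\]
solves $\epsilon^2Q_j'+\xi Q_j=G_j$. It is $O(\rho^\sigma)$, since the exponential integrates to at most $\min(|\xi|,2\epsilon^2/|\xi|)$. Hence
\begin{equation}
\label{reduced}
D_j(I_j-Q_j)=H_j+(2+j)Q_j=O(\rho^\sigma).
\end{equation}
Direct differentiation gives $D_j\rho^\sigma\le-(1+j-\sigma)\rho^\sigma$, and $I_j$ is bounded at $\xi=\pm1/2$ by (\ref{R}). The maximum principle then shows that $I_j=O(\rho^\sigma)$, provided that $\sigma<1+j$. We use this twice. All the $I_j$ are bounded, so we may take $\sigma=1/2$, and $I_j=O(\rho^{1/2})$ for every $j$. By (\ref{GH}) we may now take $\sigma=3/2$, and so
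\begin{equation}
\label{higher}
I_j=O(\rho^{3/2})\qquad(j\ge1).
\end{equation}

For $j=0$, the homogeneous solutions of (\ref{reduced}) are $p(s)$ and $p(-s)$, where $s=\xi/\epsilon$. Their difference is $s$. For $s>0$, a particular solution is obtained by integrating the right-hand side at $\xi=\epsilon t$ over $0<t<s$ against the kernel $[s\,p(-t)-t\,p(-s)]/\varphi(t)$. This kernel lies between $0$ and $s/(1+t^2)$, by the Mills-ratio bound $p(-t)\le\varphi(t)/(1+t^2)$. The particular solution is therefore $O(\rho^{3/2})$. The same holds for $s<0$ by symmetry. Thus
\begin{equation}
\label{I0}
I_0=c_+\,\epsilon p(\xi/\epsilon)+c_-\,\epsilon p(-\xi/\epsilon)+O(\rho^{3/2}).
\end{equation}
Setting $\xi=\pm1/2$ shows that $c_\pm$ are bounded, so $I_0\le C\rho$.

The coefficients are fixed by our earlier estimates. For fixed $\xi<0$, (\ref{left}) implies that $I_0\to0$. Hence $\limsup|c_-|\le C|\xi|^{1/2}$ for every such $\xi$, and $c_-\to0$. For small $\xi>0$ we have $n=1/\Gamma+O(\xi)$, so (\ref{Y1}) and (\ref{f}) give $|\chi\xi f-\psi_0|\le C\xi\psi_0^{1/2}$. By the Cauchy--Schwarz inequality, $|\chi\xi I-I_0|\le C\xi(RI_0)^{1/2}$. With (\ref{I0}) this yields $\chi I=c_++O(\kappa^{1/2})+o(1)$ on $[\kappa,2\kappa]$. Since $\kappa$ is arbitrary, (\ref{cons}) shows that $c_+\to\chi$.

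Now fix $s$. By (\ref{higher}) and (\ref{I0}), every moment of the positive measure $\epsilon^{-1}W(\epsilon s,\eta)\psi_0\,\rd\eta$ tends to the corresponding moment of $\chi p(s)\psi_0\,\rd\eta$. A Gaussian is determined by its moments, so the measures converge weakly. In the variables $(s,\eta)$, equation (\ref{W}) is uniformly elliptic, with smoothly convergent coefficients, and $W/\epsilon$ is locally bounded in $L^1$. Interior estimates \cite{Gil01} make this family precompact for locally uniform convergence. This proves (\ref{local}).

We can now evaluate the overlap. With $\tilde z$ distributed according to $\mu_A$, equation (\ref{overlap}) reads
\begin{equation}
\label{eval}
\lambda-\ell(A)=\sqrt{2\pi}\,\min(1,\Gamma)\,\cE\,\big\langle W(-\tilde x,-\tilde y/\epsilon)\,{\rm e}^{\Phi(\tilde x)/\epsilon^2}\big\rangle .
\end{equation}
Suppose first that $\Gamma\ge1$, so that $\tilde x\ge0$. By (\ref{moments}), the complement of the set $\{\tilde x\le\epsilon,\ |\tilde y|\le1\}$ has probability $O(\epsilon^k)$ for every $k$. Its contribution is negligible by (\ref{left}). On the set itself, $h/\epsilon$ at the point $-1-\tilde z$ is comparable to $1/(1+|\eta|)$. So (\ref{harnack}) and $I_0\le C\epsilon$ give $W/\epsilon\le C(1+|\eta|)\,{\rm e}^{\eta^2/(2\Gamma)}$. This bound is uniformly integrable, because $\langle{\rm e}^{\eta^2/(2\Gamma-1)}\rangle\le C$ by (\ref{moments}). Moreover $\tilde x/\epsilon\to0$ in probability. By (\ref{local}), the average in (\ref{eval}) is asymptotic to $\epsilon\chi p(0)=\epsilon\chi/\sqrt{2\pi}$, as required.

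Suppose next that $\Gamma<1$, so that $\tilde y=0$, and note that $1/A=1/\epsilon^2+\Gamma/A$. For $\tilde x$ outside $[-1,\frac12]$ the exponent in (\ref{q}) is never positive, and comparison with $A=1$ gives $q_A(\tilde x)\le CA^{-1}{\rm e}^{-1/(6A)}/(1+\tilde x^2)$. By (\ref{harnack}), $P(x,0)\le C\epsilon^{-2}(1+x^2)\int P\,\rd y$. This range therefore contributes at most $C\cE A^{-1}{\rm e}^{-\Gamma/(6A)}=o(\epsilon\cE)$ to (\ref{overlap}). For $\tilde x$ in $[-1,\frac12]$ we have
\[
q_A(\tilde x)\le CA^{-1/2}{\rm e}^{-\Phi(\tilde x)/A},\qquad \Phi(\tilde x)\ge\tilde x^2/6,\qquad
W(-\tilde x,0)\le C\epsilon(1+\tilde x^2/\epsilon^2).
\]
The last bound follows from (\ref{harnack}) and $I_0\le C\rho$, which extends up to $\xi=1$ by (\ref{R}). Substitute $\tilde x=\sqrt A\,t$, so that $\sqrt A\,q_A\to\varphi(t)$. The integrand in (\ref{eval}) is dominated by $C\epsilon(1+t^2){\rm e}^{-\Gamma t^2/6}$, and the average is asymptotic to
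\[
\frac{\epsilon\chi}{\sqrt{2\pi}}\int p\big(-\sqrt{1-\Gamma}\;t\big)\,{\rm e}^{-\Gamma t^2/2}\,\rd t=\frac{\epsilon\chi}{\sqrt{2\pi}\,\Gamma}.
\]
Here we used $\int p(\alpha t)\varphi(t)\,\rd t=[(1+\alpha^2)/2\pi]^{1/2}$. The factor $\Gamma$ cancels in (\ref{eval}), and the proof of (\ref{main}) is complete.

It remains to derive the phase diagram. For $A>0$, the integral representation of ${\rm Ai}^2+{\rm Bi}^2$ \cite{DLMF} shows that $\ell(A)$ is the mean of $x$ with weight $(x+\frac12)^{-1/2}{\rm e}^{-2\Phi(x)/A}$ on $x>-\frac12$. In the numerator of this mean, take $\Phi$ as the variable on each side of $x=0$, using $x\,\rd x=\rd\Phi/(1+x)$. Because $(x+\frac12)^{-1/2}(1+x)^{-1}$ decreases, the numerator becomes the integral of ${\rm e}^{-2\Phi/A}$ against a function which is negative for $\Phi<1/12$ and positive for $\Phi>1/12$. After multiplication by ${\rm e}^{1/(6A)}$ it is strictly increasing in $A$. As $\ell$ is negative for small $A$ and positive for large $A$, it has exactly one positive zero $A_c$. By (\ref{lower}), $\lambda>0$ unless $0<A<A_c$.

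Fix $A$ in this interval. The function $b\mapsto\lambda(A+b,b)$ is continuous, and it is strictly increasing by (\ref{overlap}). It is negative for small $b$, because $\ell(A)<0$ and the maximal exponent, an infimum of continuous finite-time growth rates, is upper semicontinuous.

To treat large $b$, rescale $z$ by $b^{1/3}$ and time by $b^{-1/3}$. This gives diffusion constants $(1+A/b,1)$ and the drift $-gz-z^2$, with $g=b^{-1/3}$. The proofs of continuity and of (\ref{overlap}) hold for all $g\ge0$, with $S=g+z+\tilde z$. Hence $b^{-1/3}\lambda$ tends to the exponent for $g=0$ and unit isotropic noise, which is $2\pi P(0)>0$.

There is thus a unique zero $b_*(A)$, and it depends continuously on $A$. It tends to zero as $A\to0$ or $A\to A_c$, since $\lambda(A+b,b)>0$ at both endpoints for every $b>0$. This proves (\ref{phase}). Finally, if $\Gamma\le1/2$ then $b\le A$, and $\lambda\le\lambda(2A,A)<0$ for small $\epsilon$ by (\ref{main}). On the phase line we therefore have $1/2<\Gamma<1$ when $\epsilon$ is small. There (\ref{main}) and $\ell(A)\sim-A$ give $(1-\Gamma)\epsilon^2\sim\chi(\Gamma)\epsilon\cE$. It follows that $\Gamma\to1$, and we obtain (\ref{line}).

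The prefactor can be checked independently at $\Gamma=1/2$. In this case (\ref{sde}) also arises from a two-channel Schr\"odinger operator with real symmetric white noise, for which a related matrix stationary law is given in Ref.~\cite{Fyo26}. Put
\[
\Psi=t\exp\Big\{-\frac2{\epsilon^2}\Big[\frac{t^3}3-\frac t4+t\,\big|z+\tfrac12-t\big|^2\Big]\Big\}.
\]
Differentiation shows that $L^\dagger\Psi=\partial_t[2t(x+\frac12-t)\Psi]$, so that $P\propto\int_0^\infty\Psi\,\rd t$. Integrating over $z$ gives $\lambda=\langle x\rangle=-\frac12+A^{1/3}\,{\rm Hi}'(\zeta)/{\rm Hi}(\zeta)$, where ${\rm Hi}$ is Scorer's function. Since ${\rm Bi}(\zeta)-{\rm Hi}(\zeta)\sim1/(\pi\zeta)$ \cite{DLMF}, one finds $\lambda-\ell(A)\sim\epsilon\cE/\sqrt\pi$, in agreement with (\ref{main}).

To summarise, the part of the Lyapunov exponent missed by the Airy resummation is a positive overlap of two stationary laws. Its action is $1/6$ for every $\Gamma>0$, which confirms the escape mechanism proposed in Ref.~\cite{Meh04} and extends it beyond the range $0<\Gamma<2$ examined there. Its prefactor is $\chi(\Gamma)\epsilon$. The constant prefactor and the phase line fitted in that work are therefore not the true limits as $\epsilon\to0$.

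We close with three remarks. First, the factor $\epsilon$ has a simple origin. The point $z=-1$ repels in both directions, and the amplitude $W$ falls linearly as the escape path approaches it. Diffusion cuts off this fall at a distance of order $\epsilon$. Second, $\chi$ decreases quickly across the physical range: $\chi\approx0.82$, $0.25$, $0.08$ and $0.03$ for $\Gamma=1/3$, $1$, $2$ and $3$. This is consistent with the close agreement between the Airy expression and the simulations of Ref.~\cite{Meh04} at $\Gamma=2$ and $3$. Third, two questions are left open. Our proof gives no rate for the $o(1)$ in (\ref{main}). The phase line has been shown to be a graph over $(1-\Gamma)\epsilon^2$, but we have not proved that $\Gamma$ decreases monotonically along it.

\end{document}
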